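\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FBLp}{\mathrm{FBL}^{(p)}}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\POE}{\mathcal P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\wnorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\wphi}{\widetilde\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The subspace problem and its dependence on $p$]{The dependence on $p$ of the subspace problem for free $p$-convex Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

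\subjclass[2020]{Primary 46B42, 46B28; Secondary 46B07, 46B09, 47A20}
\keywords{Free Banach lattice, extension of operators, POE-$p$, push-out, factorisation through $L_1$}

\begin{abstract}
A Banach space $F$ has the POE-$p$ when the operators from $F$ into $\ell_p^n$ extend to every superspace with a uniform control of the norm. For finite $p$, this means that the free $p$-convex Banach lattice over $F$ embeds canonically into that over every superspace. We determine all implications between these properties.

For every open subset $U$ of $(2,\infty)$, we construct a separable space with the POE-$2$ that has the POE-$p$ for $2<p<\infty$ precisely when $p\in U$. If $U$ is bounded, it can also be given the POE-$p$ for all $1\leq p\leq 2$. Thus none of the properties for $2<p<\infty$ implies another, none follows from the POE-$1$, and a space can fail the POE-$p$ for exactly one $p$ in $[2,\infty]$.
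\end{abstract}

\maketitle

\section{Introduction and overview}

\noindent Free Banach lattices were defined over sets by de Pagter and Wickstead \cite{dPW}, and over Banach spaces by Avil\'es, Rodr\'{\i}guez, and Tradacete \cite{ART}. The free $p$-convex Banach lattice $\FBLp[E]$ over a Banach space $E$ was constructed in \cite{JLTTT}. If $F$ is a closed subspace of $E$, then there is a canonical injective lattice homomorphism from $\FBLp[F]$ into $\FBLp[E]$. The \emph{subspace problem} asks when it is an isomorphic embedding. For finite $p$, Oikhberg, Taylor, Tradacete, and Troitsky showed that this happens if and only if the operators from $F$ into $\ell_p^n$ extend to $E$ with a uniform control of the norm; see \cite[Theorem~3.7]{OTTT}. Pariente-Mart\'{\i}n and Tradacete recently proved that the same condition characterises the order continuity of this homomorphism \cite{PT}. When it is satisfied for all superspaces $E$, one says that $F$ has the \emph{POE-$p$}.

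The relations between these properties for different $p$ are examined in \cite[Section~4]{OTTT}. For $p\leq 2$, they are governed by $2$-summing operators and are well understood. The POE-$p$ for any finite $p$ implies the POE-$2$, and $\ell_1$ has the POE-$p$ if and only if $p\geq 2$. There are also classical examples. The subspaces of $C(K)$ with a reflexive annihilator have the POE-$1$, by the work of Kisliakov \cite{Kis} and Pisier \cite{P78}. Over the complex scalars, Bourgain's results in \cite{B84} give the POE-$p$ for all $p$ for the disc algebra. A hereditary version of the property, for the subspaces of a fixed space, is studied in \cite{CN}.

For $p>2$, the operators from $C(K)$ into $\ell_p$ need not be $2$-summing, and this description is lost. As far as we know, it has remained open whether the POE-$p$ for $2<p<\infty$ depends on $p$, and whether it follows from the POE-$2$ or the POE-$1$.

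In the present paper, we settle these questions. Let $U$ be an arbitrary open subset of $(2,\infty)$. We show that there is a separable Banach space that has the POE-$p$ precisely for $p\in\{2,\infty\}\cup U$. If $U$ is bounded, then there is also one that has it precisely for $p\in[1,2]\cup U\cup\{\infty\}$. Consequently, there are no implications beyond the classical ones. In particular, there is no monotonicity in either direction on $(2,\infty)$, and the set of exponents for which the subspace problem has a positive answer need not be stable under interpolation.

We work on the dual side, where the question is whether all operators from $\ell_s^d$ into a space $G$ factor uniformly through $L_1$. For prescribed values of $s$, this can be forced by iterating push-outs, a method that comes from \cite{Kis} and \cite{P83}. The difficulty is to show that infinitely many such steps do not have the same effect for another exponent $r$. For this, we use random sums in which only a proportion $\theta$ of the terms is present. A sequence in $\ell_s^d$ splits into three parts, for which these sums are controlled by $\theta$, $\theta^{1/s}$, and $\theta^{1/2}$. For the basis of $\ell_r^n$, they behave as $\theta^{1/r}$. The mismatch leads to a self-improving estimate on the kernel of the construction that does not depend on the number of steps.

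The paper has the following structure.

Section~\ref{sec:preliminaries} recalls the known implications, and reduces the problem to one on factorisation through $L_1$.

Section~\ref{sec:sums} is devoted to sparse random sums. It contains the splitting just mentioned and a lifting result for quotient maps.

In Section~\ref{sec:construction}, we construct $G$ and establish the factorisations that it is designed to have.

Section~\ref{sec:obstruction} is the core of the paper. There we show that the other factorisations are absent.

The main theorem and its consequences are in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:preliminaries}

\noindent In this section, we fix our terminology and pass to the dual problem.

Banach spaces are real, $p'$ is the exponent conjugate to $p$, and $L_1=L_1[0,1]$. We recall that $\ell_s^d$ embeds isometrically into $L_1$ for $1\leq s\leq 2$.

Let $u\colon Z\to X$ be an operator, where $Z$ is finite dimensional. Then $\gamma_1(u)$ denotes the infimum of $\norm{\alpha}\norm{\beta}$ over all factorisations $u=\beta\alpha$ through a space $\ell_1^N$. Factorisations through $\ell_1$ or $L_1$ give the same value. This defines a norm, and $\gamma_1(u)\leq(\dim Z)\norm{u}$. In particular, $\gamma_1$ is continuous on the operators from $Z$ into $X$.

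\begin{definition}
Let $1\leq p\leq\infty$. A Banach space $F$ has the \emph{POE-$p$} if there is a constant $C$ such that, for every Banach space $E\supseteq F$ and every $n$, every operator $T\colon F\to\ell_p^n$ has an extension to $E$ of norm at most $C\norm{T}$. We let $\POE(F)$ denote the set of all $p$ for which $F$ has the POE-$p$.
\end{definition}

It is clear that $\infty\in\POE(F)$, and that $\POE(F_1\oplus F_2)=\POE(F_1)\cap\POE(F_2)$. The following facts are not new.

\begin{proposition}\label{res:known}
Let $F$ be a Banach space.
\begin{enumerate}
\item If $\POE(F)$ contains a finite $p$, then it contains $2$.
\item If $\POE(F)$ meets $[1,2)$, then it contains $[1,2]$.
\item $\POE(\ell_1)=[2,\infty]$ and $\POE(\ell_2)=\{\infty\}$.
\end{enumerate}
\end{proposition}

We recall the reasons. For $p\leq 2$, the POE-$p$ means that all operators from $F$ into $L_p$ are $2$-summing; see \cite[Section~4]{OTTT}. Hence it implies the POE-$q$ for $p\leq q\leq 2$. If it holds for some $1<p<2$, then all operators from $F$ into $L_p$ factor through a Hilbert space. By Maurey's extrapolation theorem \cite{Mau}, so do those into $L_1$, and then the POE-$2$ gives the POE-$1$. For $2<p<\infty$, part~(1) holds because $\ell_p$ contains uniformly complemented copies of the $\ell_2^n$. The statement on $\ell_1$ is in \cite[Section~4]{OTTT}, and the identity on $\ell_2$ is not $2$-summing.

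The reduction that we need is the following.

\begin{proposition}\label{res:duality}
Let $G$ be a separable Banach space. There exists a separable subspace $F$ of $G^*$ such that, for every $1\leq p<\infty$, the following are equivalent:
\begin{enumerate}
\item $F$ has the POE-$p$;
\item there is a constant $C$ such that $\gamma_1(u)\leq C\norm{u}$ for all $n$ and all operators $u\colon\ell_{p'}^n\to G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a metric surjection $Q\colon\ell_1\to G$, and use $Q^*$ to view $G^*$ as a subspace of $\ell_\infty$. For $u\colon\RR^n\to G$ and a subspace $H$ of $G^*$, let $e_p(u,H)$ be the least norm of an operator from $\ell_\infty$ into $\ell_p^n$ that agrees with $u^*$ on $H$. By compactness, $e_p(u,G^*)$ is the supremum of $e_p(u,H)$ over the finite dimensional $H$. For fixed $n$ and $H$, the number $e_p(u,H)$ depends continuously on $p$ and $u$. On considering countable dense sets of $p$ and $u$, we thus find a separable $H_0$ such that $e_p(u,H_0)=e_p(u,G^*)$ for all $n$, $p$, and $u$.

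By \cite{HM}, $H_0$ is contained in a separable closed subspace $F$ of $G^*$ that admits a linear norm preserving extension operator from $F^*$ into $G^{**}$. Then every operator from $F$ into $\ell_p^n$ extends to $G^*$ with the same norm.

We shall use the following form of local reflexivity. For a Banach space $X$, every operator $T\colon X^*\to\ell_p^n$ is the pointwise limit of a net of adjoints of operators from $\ell_{p'}^n$ into $X$ of norm at most $\norm{T}$.

Suppose that part~(2) holds, and take a contraction $T\colon F\to\ell_p^n$. Extend it to a contraction on $G^*$, and write this as the pointwise limit of a net $(u_\iota^*)$ for contractions $u_\iota\colon\ell_{p'}^n\to G$. By the lifting property of $\ell_1^N$, we have $u_\iota=Qv_\iota$ with $\norm{v_\iota}\leq C+1$. A pointwise cluster point of $(v_\iota^*)$ extends $T$ to $\ell_\infty$. Since $\ell_\infty$ is $1$-injective, part~(1) follows.

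Suppose that part~(1) holds with constant $C$, and take a contraction $u\colon\ell_{p'}^n\to G$. Then $e_p(u,G^*)=e_p(u,F)\leq C$, so that $u^*$ has an extension to $\ell_\infty$ of norm at most $C$. Write this as the pointwise limit of a net $(v_\iota^*)$, where $v_\iota\colon\ell_{p'}^n\to\ell_1$ and $\norm{v_\iota}\leq C$. Then $Qv_\iota\to u$ weakly. Hence $u$ is a norm limit of convex combinations of the $Qv_\iota$, and $\gamma_1(u)\leq C$.
\end{proof}

\section{Sparse random sums}\label{sec:sums}

\noindent This section contains the two probabilistic tools for the construction.

For $0<\theta\leq 1$, let $\xi_1,\dotsc,\xi_n$ be independent random variables that take each of the values $1$ and $-1$ with probability $\theta/2$, and that are zero otherwise. For a Banach space $X$ and $x=(x_1,\dotsc,x_n)\in X^n$, we set
\[
\varphi_\theta(x):=\EE\,\Big\lVert\sum_{i=1}^n\xi_ix_i\Big\rVert.
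\]
Thus $\varphi_1$ is the Rademacher average. Operators act on $X^n$ term by term. We note that $\varphi_\theta$ is additive over the summands of an $\ell_1$-sum, and that
\begin{align}
\varphi_\theta(x)&\leq\theta\sum_i\norm{x_i};\label{eq:triangle}\\
\varphi_\theta(x)&\leq\varphi_{m\theta}(x)\leq m\varphi_\theta(x)&&\text{for integers }1\leq m\leq1/\theta;\label{eq:scales}\\
\varphi_\theta(x)&\leq(2\theta)^{1/2}\varphi_1(x)&&\text{if }X\subseteq L_1;\label{eq:khintchine}\\
\varphi_\theta(x)&\leq\Big(\theta\sum_i\norm{x_i}^s\Big)^{1/s}&&\text{if }X=\ell_s^d\text{ and }1\leq s\leq2.\label{eq:type}
\end{align}
For \eqref{eq:scales}, colour the indices independently and uniformly with $m$ colours. This splits the sum for $m\theta$ into $m$ sums that are each distributed as the sum for $\theta$, and the first of these is a conditional expectation of the whole. For \eqref{eq:khintchine}, use that $\varphi_\theta(x)\leq\theta^{1/2}\norm{(\sum_i\abs{x_i}^2)^{1/2}}_{L_1}$ and Khintchine's inequality. The inequality \eqref{eq:type} is verified coordinatewise.

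\subsection{Splitting}
The next two lemmas are forms of standard estimates for sums of independent random variables; compare \cite{Ros,JS}. We use the Hoffmann-J{\o}rgensen inequality \cite[Theorem~6.20]{LT}. It states that, for an absolute constant $K_0$ and independent symmetric random vectors $V_i$ in a Banach space,
\[
\Big(\EE\Big\lVert\sum_iV_i\Big\rVert^2\Big)^{1/2}\leq K_0\Big(\EE\Big\lVert\sum_iV_i\Big\rVert+\big(\EE\max_i\norm{V_i}^2\big)^{1/2}\Big).
\]

\begin{lemma}\label{res:truncation}
There is an absolute constant $K\geq1$ such that, for every $\theta$, every $x\in X^n$ can be written as $x=x'+x''$, where
\[
\theta\sum_i\norm{x_i'}^s\leq2\,\EE\Big\lVert\sum_i\xi_ix_i\Big\rVert^s\quad(s\geq1),
\qquad
\Big(\EE\Big\lVert\sum_i\xi_ix_i''\Big\rVert^2\Big)^{1/2}\leq K\varphi_\theta(x).
\]
\end{lemma}

\begin{proof}
We may suppose that $x\neq0$. Set $I:=\{i:\norm{x_i}>2\varphi_\theta(x)\}$, and let $x'$ and $x''$ be the restrictions of $x$ to $I$ and to its complement. Conditioning on the $\abs{\xi_i}$ shows that
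\[
\EE\Big\lVert\sum_i\xi_ix_i\Big\rVert^s\geq\EE\max_i\abs{\xi_i}\norm{x_i}^s.
\]
For $s=1$, this implies that $(1-\theta)^{\abs{I}}\geq1/2$. Hence each $i\in I$ is, with probability at least $\theta/2$, the only index in $I$ with $\xi_i\neq0$. These events are disjoint, which gives the first inequality. Since $\varphi_\theta(x'')\leq\varphi_\theta(x)$ and $\norm{x_i''}\leq2\varphi_\theta(x)$, the second one follows from the Hoffmann-J{\o}rgensen inequality.
\end{proof}

We set $K_1:=K^2+2K$.

\begin{lemma}\label{res:splitting}
Let $1\leq s\leq2$ and $0<\theta\leq1$. Every $z\in(\ell_s^d)^n$ can be written as $z=a+b+c$, where each of
\[
\theta\sum_i\norm{a_i},\qquad\Big(\theta\sum_i\norm{b_i}^s\Big)^{1/s},\qquad\theta^{1/2}\varphi_1(c)
\]
is at most $K_1\varphi_\theta(z)$. For $s=2$, one can take $b=0$.
\end{lemma}

\begin{proof}
Write $z=z'+z''$ as in Lemma~\ref{res:truncation}, and set $a:=z'$. For each coordinate $l\leq d$, apply that lemma to the scalar sequence $(z_i''(l))_i$ to write it as $(b_i(l))_i+(c_i(l))_i$. With $\mu_l:=\EE\abs{\sum_i\xi_iz_i''(l)}^s$, we have
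\[
\theta\sum_i\abs{b_i(l)}^s\leq2\mu_l,\qquad\Big(\theta\sum_ic_i(l)^2\Big)^{s/2}\leq K^s\mu_l,\qquad\sum_l\mu_l\leq K^s\varphi_\theta(z)^s.
\]
Since $\varphi_1(c)^s\leq\sum_l(\sum_ic_i(l)^2)^{s/2}$, summing over $l$ gives the bounds $2K\varphi_\theta(z)$ for $b$ and $K^2\varphi_\theta(z)$ for $c$. If $s=2$, then $\varphi_1(b)\leq(\sum_i\norm{b_i}^2)^{1/2}$, so that $b$ can be absorbed into $c$.
\end{proof}

\subsection{Lifting}
For $\theta=1$, the next lemma is a special case of Pisier's theorem on lifting Rademacher sums through a quotient map with $K$-convex kernel \cite{P83}. We adapt his semigroup method to obtain a constant that is independent of $\theta$.

On a product of $n$ probability spaces, let $\EE_i$ denote integration in the $i$th variable. The Hoeffding projections $P_k$ are defined by
\[
T_t:=\prod_{i=1}^n\big(t\,\mathrm{id}+(1-t)\EE_i\big)=\sum_{k=0}^nt^kP_k.
\]
By a theorem of Bourgain \cite{B80}, see also \cite{Kw}, there is for every $s_0>1$ a constant $M\geq1$ such that $\norm{P_k}_{L_s\to L_s}\leq M^k$ for all $k$, all $s\in[s_0,2]$, and all such products. By Fubini's theorem, the same bound holds for $\ell_s^d$-valued functions.

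\begin{lemma}\label{res:lifting}
For $1<s\leq2$, there are constants $C_s\geq1$, bounded on $[s_0,2]$ for every $s_0>1$, with the following property. Let $Z$ be a subspace of a Banach space $X$ that is isometric to $\ell_s^d$, and let $Q\colon X\to X/Z$ be the quotient map. For every $\theta$ and $g\in(X/Z)^n$, there exists $x\in X^n$ such that $Qx=g$ and $\varphi_\theta(x)\leq C_s\varphi_\theta(g)$.
\end{lemma}

\begin{proof}
Write $g=g'+g''$ as in Lemma~\ref{res:truncation}. Lifting each term of $g'$ with the same norm gives an $x'$ with $\varphi_\theta(x')\leq2\varphi_\theta(g)$, by \eqref{eq:triangle}.

Take any lift $(y_i)$ of $g''$, and set $\ell(\xi):=\sum_i\xi_iy_i$ for $\xi\in\{-1,0,1\}^n$. Choose an odd function $f\colon\{-1,0,1\}^n\to X$ such that $Qf=Q\ell$ and $\norm{f(\xi)}=\norm{Q\ell(\xi)}$ for all $\xi$. Then $\norm{f}_{L_s}\leq K\varphi_\theta(g)$. The function $e:=\ell-f$ is odd and takes its values in $Z$. Hence $P_0e=0$ and $P_1e=\sum_i\xi_iz_i$ for some $z_i\in Z$.

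Set $h:=e-P_1e$ and $t:=1/(4M^2)$. Then
\[
\norm{T_th}_{L_s}\leq\sum_{k\geq2}(tM)^k\norm{h}_{L_s}\leq\tfrac t2\norm{h}_{L_s}.
\]
The operator $T_t-t\,\mathrm{id}$ annihilates $\ell$ and $P_1e$, so that it maps $h$ and $-f$ to the same function. Since $T_t$ is a contraction on $L_s(X)$, we see that $\frac t2\norm{h}_{L_s}\leq2\norm{f}_{L_s}$. Now $x_i'':=y_i-z_i$ defines a lift of $g''$ with $\sum_i\xi_ix_i''=f+h$. Thus $x:=x'+x''$ is as required, with $C_s=2+K(1+16M^2)$.
\end{proof}

\section{The construction}\label{sec:construction}

\noindent In this section and the next, $U$ is a fixed open subset of $(2,\infty)$. We set
\[
S:=\{p':p\in U\}\cup\{2\},\qquad R:=(1,2)\setminus S.
\]
Every $s\in S\setminus\{2\}$ has a positive distance to $R$. For such $s$, we let $m(s)$ be the least positive integer such that
\begin{equation}\label{eq:choice_of_m}
K_1\,m(s)^{-\abs{1/s-1/r}}\leq\tfrac18\qquad\text{for all }r\in R.
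\end{equation}
We set $m(2):=1$ and, for $s\in S$,
\[
\eta(s):=\frac1{4C_s},\qquad\delta(s):=\frac{\eta(s)}{8K_1m(s)}.
\]
Then $\delta$ is locally bounded away from zero on $S\setminus\{2\}$.

Let $G_0$ be the $\ell_1$-sum of the spaces $\ell_\rho^n$ for all $n\geq1$ and all rational $\rho\in(1,2)$. It embeds isometrically into $L_1$. Suppose that $G_{k-1}$ has been defined. We choose a rational $s_k\in S$, a space $Z_k=\ell_{s_k}^{d_k}$, a contraction $w_k\colon Z_k\to G_{k-1}$, and an isometric embedding $j_k\colon Z_k\to L_1$. With $\delta_k:=\delta(s_k)$ and $\eta_k:=\eta(s_k)$, we form the push-out
\[
G_k:=(G_{k-1}\oplus_1L_1)\big/\{(-\delta_kw_kz,\,j_kz):z\in Z_k\}.
\]
Since $\norm{g-\delta_kw_kz}+\norm{j_kz}\geq\norm{g}$, the canonical map from $G_{k-1}$ into $G_k$ is isometric. We view it as an inclusion, and let $G$ be the completion of $\bigcup_kG_k$.

All $G_k$ are separable. By the usual bookkeeping, we can therefore make our choices in such a way that, for every rational $s\in S$ and every $d$, the $w_k$ with $Z_k=\ell_s^d$ are dense in the contractions from $\ell_s^d$ into $G$.

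\begin{proposition}\label{res:positive}
For every $s\in S$, there is a constant $C$ such that $\gamma_1(u)\leq C\norm{u}$ for all $d$ and all $u\colon\ell_s^d\to G$.
\end{proposition}

\begin{proof}
In $G_k$, the element $\delta_kw_kz$ is the class of $(0,j_kz)$. Hence $\gamma_1(w_k)\leq1/\delta_k$. By density, we can take $C=1/\delta(s)$ when $s$ is rational. If $s$ is irrational and $d$ is fixed, then we approximate $s$ by rational elements of $S$. As $\delta$ is bounded away from zero near $s$, the resulting constant does not depend on $d$.
\end{proof}

We need to keep track of $G_k$ as a quotient. Set $A_0:=G_0$ and $A_k:=A_{k-1}\oplus_1L_1$. Let $q_0$ be the identity, and define the contractive surjection $q_k\colon A_k\to G_k$ by letting $q_k(a,f)$ be the class of $(q_{k-1}a,f)$. It extends $q_{k-1}$. Its kernel $Y_k$ is given by $Y_0=\{0\}$ and
\begin{equation}\label{eq:kernel}
Y_k=\{(a,j_kz):a\in A_{k-1},\ z\in Z_k,\ q_{k-1}a=-\delta_kw_kz\}.
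\end{equation}
We give $A_k$ a second norm by setting
\[
\wnorm{(g,f_1,\dotsc,f_k)}:=\norm{g}+\sum_{l=1}^k\eta_l\norm{f_l}.
\]
In this norm, too, $A_k$ embeds isometrically into $L_1$. We write $\wphi_\theta$ for the corresponding version of $\varphi_\theta$.

The induction step in the following proof is the one that Pisier uses in \cite{P83} to preserve cotype~2.

\begin{lemma}\label{res:global_lifting}
For all $k$, $n$, $\theta$, and $g\in G_k^n$, there exists $a\in A_k^n$ such that $q_ka=g$ and $\wphi_\theta(a)\leq\varphi_\theta(g)$. In particular, every $g\in G_k$ has a lift $a$ with $\wnorm{a}\leq\norm{g}$.
\end{lemma}

\begin{proof}
For $k=0$, there is nothing to prove. For $k\geq1$, represent $g$ by $(h,f)\in G_{k-1}^n\times L_1^n$, and let $\bar f$ be the image of $f$ in $(L_1/j_kZ_k)^n$. By Lemma~\ref{res:lifting}, we can choose the representative such that $\varphi_\theta(f)\leq C_{s_k}\varphi_\theta(\bar f)$. For $h_0\in G_{k-1}$, $f_0\in L_1$, and $z\in Z_k$, we have $\norm{z}\leq\norm{f_0}+\norm{f_0+j_kz}$, and hence
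\[
\norm{h_0-\delta_kw_kz}+\norm{f_0+j_kz}\geq\norm{h_0}-\delta_k\norm{f_0}+(1-\delta_k)\norm{f_0+j_kz}.
\]
Apply this to the random sums, and take the infimum over $z$ and then the expectation. As $\delta_k\leq\eta_k=1/(4C_{s_k})\leq1/4$, we obtain
\[
\varphi_\theta(g)\geq\varphi_\theta(h)+\Big(\frac{1-\delta_k}{C_{s_k}}-\delta_k\Big)\varphi_\theta(f)\geq\varphi_\theta(h)+\eta_k\varphi_\theta(f).
\]
It remains to lift $h$ by the induction hypothesis. The final statement is the case $n=1$.
\end{proof}

\begin{corollary}\label{res:cotype}
If $U$ is bounded, then $G$ has cotype~$2$, and there is a constant $C$ such that $\gamma_1(u)\leq C\norm{u}$ for all $n$ and all $u\colon\ell_\infty^n\to G$.
\end{corollary}

\begin{proof}
In this case $\inf S>1$, so that $\eta:=\inf_k\eta_k>0$. Take $g\in G_k^n$ and a lift $a$ as in Lemma~\ref{res:global_lifting} for $\theta=1$. Since $A_k$ embeds into $L_1$,
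\[
\Big(\sum_i\norm{g_i}^2\Big)^{1/2}\leq\Big(\sum_i\norm{a_i}^2\Big)^{1/2}\leq\sqrt2\,\varphi_1(a)\leq\sqrt2\,\eta^{-1}\varphi_1(g).
\]
Hence $G$ has cotype~2. The operators from $\ell_\infty^n$ into $G$ are then uniformly $2$-summing by \cite[Theorem~11.14]{DJT}, so that they factor uniformly through $\ell_2^n$. Now apply Proposition~\ref{res:positive} with $s=2$.
\end{proof}

\section{The remaining exponents}\label{sec:obstruction}

\noindent In this section, we fix $r\in R$ and show that the conclusion of Proposition~\ref{res:positive} fails for $r$.

For every $n$, choose a summand $\ell_\rho^n$ of $G_0$ such that the formal identities between $\ell_r^n$ and $\ell_\rho^n$ have norm at most $2$. They yield operators $J_n\colon\ell_r^n\to G_0$ and $B_n\colon G_0\to\ell_r^n$ of norm at most $2$ such that $B_nJ_n$ is the identity. We extend $B_n$ to each $A_k$ by letting it vanish on the copies of $L_1$. Then $\norm{B_na}\leq2\wnorm{a}$. Let $(e_i)$ denote the unit vectors. For $x\in A_k^n$, we set
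\[
\tau(x):=\frac1n\sum_{i=1}^n\langle B_nx_i,e_i\rangle,\qquad\psi_\theta(x):=(n\theta)^{-1/r}\,\wphi_\theta(x).
\]

We start with three estimates for this normalised trace.

\begin{lemma}\label{res:trace}
Let $1/n\leq\theta\leq1$, $x\in A_k^n$, and $D\geq0$. Then:
\begin{enumerate}
\item $\abs{\tau(x)}\leq4\psi_\theta(x)$;
\item if $\theta\sum_i\wnorm{x_i}\leq(n\theta)^{1/r}D$, then $\abs{\tau(x)}\leq2(n\theta)^{-1/r'}D$;
\item if $\theta^{1/2}\wphi_1(x)\leq(n\theta)^{1/r}D$, then $\abs{\tau(x)}\leq4\theta^{1/r-1/2}D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $N:=\sum_i\abs{\xi_i}$ and $\zeta:=N^{-1/r'}\xi$, where $\zeta:=0$ when $N=0$. Then $\zeta$ is in the unit ball of $\ell_{r'}^n$. For $i\neq l$, we have $\EE\,\xi_i\zeta_l=0$. Furthermore, $\EE\,\xi_i\zeta_i=\theta\,\EE(1+N')^{-1/r'}$, where $N'$ is binomial with parameters $n-1$ and $\theta$. By Jensen's inequality,
\[
2\wphi_\theta(x)\geq\Big\lvert\EE\Big\langle B_n\sum_i\xi_ix_i,\zeta\Big\rangle\Big\rvert\geq\frac{n\theta\,\abs{\tau(x)}}{(1+n\theta)^{1/r'}}\geq\tfrac12(n\theta)^{1/r}\abs{\tau(x)}.
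\]
This is part~(1). Part~(2) holds because $\abs{\tau(x)}\leq\frac2n\sum_i\wnorm{x_i}$. Part~(3) follows from part~(1) with $1$ in place of $\theta$.
\end{proof}

On the kernels $Y_k$, the first of these estimates can be improved. For $\Lambda\geq1$, let $\kappa(\Lambda)$ be the least constant such that
\[
\abs{\tau(y)}\leq\kappa(\Lambda)\,\psi_\theta(y)
\]
for all $k$ and $n$, all $\theta$ with $\Lambda/n\leq\theta\leq1/\Lambda$, and all $y\in Y_k^n$. The function $\kappa$ is non-increasing, and it is at most $4$.

\begin{proposition}\label{res:self_improvement}
For $\Lambda\geq1$, we have
\begin{equation}\label{eq:self_improvement}
\kappa(\Lambda^2)\leq\tfrac12\kappa(\Lambda)+\Lambda^{-1}+\Lambda^{-2/r'}+\Lambda^{1-2/r}.
\end{equation}
Consequently, $\kappa(\Lambda)\to0$ as $\Lambda\to\infty$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the right hand side of \eqref{eq:self_improvement}. Fix $n$ and $\theta$ with $\Lambda^2/n\leq\theta\leq\Lambda^{-2}$. We first establish the following claim.

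\smallskip
\noindent\emph{Let $k\geq1$ and $z\in Z_k^n$, and set $D:=(n\theta)^{-1/r}\varphi_\theta(z)$. Then there exists $v\in A_{k-1}^n$ such that}
\begin{equation}\label{eq:claim}
q_{k-1}v=\delta_kw_kz,\qquad\psi_\theta(v)\leq\tfrac12\eta_kD,\qquad\abs{\tau(v)}\leq\tfrac12\lambda\eta_kD.
\end{equation}

We drop the index $k$ from $s_k$, $\delta_k$, $\eta_k$, and $w_k$, and we write $m=m(s)$. Then $K_1\delta=\eta/(8m)$. Split $z=a+b+c$ as in Lemma~\ref{res:splitting}. We shall use Lemma~\ref{res:global_lifting} to lift $\delta wa$, $\delta wb$, and $\delta wc$ to elements $v^a$, $v^b$, and $v^c$ of $A_{k-1}^n$, each time in a different way.

We lift $\delta wa$ term by term, so that $\theta\sum_i\wnorm{v_i^a}\leq K_1\delta\varphi_\theta(z)$. By \eqref{eq:triangle} and part~(2) of Lemma~\ref{res:trace},
\[
\psi_\theta(v^a)\leq K_1\delta D,\qquad\abs{\tau(v^a)}\leq2\Lambda^{-2/r'}K_1\delta D\leq\tfrac12\Lambda^{-2/r'}\eta D.
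\]

We lift $\delta wc$ with respect to $\varphi_1$, so that $\theta^{1/2}\wphi_1(v^c)\leq K_1\delta\varphi_\theta(z)$. By \eqref{eq:khintchine} and part~(3) of Lemma~\ref{res:trace},
\[
\psi_\theta(v^c)\leq\sqrt2K_1\delta D,\qquad\abs{\tau(v^c)}\leq4\Lambda^{1-2/r}K_1\delta D\leq\tfrac12\Lambda^{1-2/r}\eta D.
\]

If $s=2$, then $b=0$ and we take $v^b=0$. Suppose that $s\neq2$. By \eqref{eq:type},
\begin{equation}\label{eq:growth}
\varphi_t(b)\leq K_1(t/\theta)^{1/s}\varphi_\theta(z)\qquad(0<t\leq1).
\end{equation}
We distinguish two cases.

If $m>\Lambda$, then we lift $\delta wb$ with respect to $\varphi_\theta$. By \eqref{eq:growth} and part~(1) of Lemma~\ref{res:trace},
\[
\psi_\theta(v^b)\leq K_1\delta D,\qquad\abs{\tau(v^b)}\leq4K_1\delta D\leq\tfrac12\Lambda^{-1}\eta D.
\]

If $m\leq\Lambda$, then we set $t:=\theta/m$ when $s<r$, and $t:=m\theta$ when $s>r$. Then $\Lambda/n\leq t\leq1/\Lambda$ and $(t/\theta)^{1/s-1/r}=m^{-\abs{1/s-1/r}}$. We lift $\delta wb$ with respect to $\varphi_t$, so that $\wphi_t(v^b)\leq\delta\varphi_t(b)$. For both choices of $t$, \eqref{eq:scales} and \eqref{eq:growth} give
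\[
\psi_\theta(v^b)\leq mK_1\delta D.
\]
By \eqref{eq:kernel}, the sequence $y^b:=(-v^b,j_kb)$ is in $Y_k^n$. Using \eqref{eq:growth} and \eqref{eq:choice_of_m}, we see that
\[
\psi_t(y^b)\leq(\delta+\eta)(nt)^{-1/r}\varphi_t(b)\leq2\eta K_1(t/\theta)^{1/s-1/r}D\leq\tfrac14\eta D.
\]
Since $\tau(y^b)=-\tau(v^b)$, the definition of $\kappa(\Lambda)$ yields $\abs{\tau(v^b)}\leq\frac14\kappa(\Lambda)\eta D$.

Now set $v:=v^a+v^b+v^c$. In all cases,
\[
\psi_\theta(v)\leq(1+\sqrt2+m)K_1\delta D\leq4mK_1\delta D=\tfrac12\eta D,
\]
and the estimates for the three traces add up to at most $\frac12\lambda\eta D$. This proves the claim.

We can now show by induction on $k$ that $\abs{\tau(y)}\leq\lambda\psi_\theta(y)$ for $y\in Y_k^n$. This is trivial for $k=0$. For $k\geq1$, write $y=(y',j_kz)$ as in \eqref{eq:kernel}, and take $D$ and $v$ as in the claim. Then $\psi_\theta(y)=\psi_\theta(y')+\eta_kD$ and $\tau(y)=\tau(y')$. Moreover, $y'+v\in Y_{k-1}^n$. By the induction hypothesis and \eqref{eq:claim},
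\[
\abs{\tau(y)}\leq\abs{\tau(y'+v)}+\abs{\tau(v)}\leq\lambda\big(\psi_\theta(y')+\tfrac12\eta_kD\big)+\tfrac12\lambda\eta_kD=\lambda\psi_\theta(y).
\]
Hence \eqref{eq:self_improvement} holds. As $1<r<2$, its last three terms tend to zero. The finite limit of $\kappa$ is therefore at most half of itself.
\end{proof}

\begin{proposition}\label{res:negative}
When the $J_n$ are viewed as operators into $G$, we have $\gamma_1(J_n)\to\infty$.
\end{proposition}

\begin{proof}
Suppose that $\gamma_1(J_n)<C$. In a factorisation of $J_n$ through $\ell_1^N$, we can approximate the second factor by an operator into some $G_k$. The error is an operator from $\ell_r^n$ into $G_k$ of arbitrarily small norm, and hence of arbitrarily small $\gamma_1$-norm. Thus there are $k$ and a factorisation $J_n=\beta\alpha$, where $\alpha\colon\ell_r^n\to\ell_1^N$ has norm at most $C$ and $\beta\colon\ell_1^N\to G_k$ is a contraction. By Lemma~\ref{res:global_lifting}, $\beta$ lifts to a contraction $\widetilde\beta\colon\ell_1^N\to(A_k,\wnorm{\cdot})$.

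Set $e:=(e_1,\dotsc,e_n)$, $x:=\alpha e$, and $\theta:=n^{-1/2}$. In $\ell_r^n$, we have $\varphi_\theta(e)\leq(n\theta)^{1/r}$ by \eqref{eq:type}. Hence $y:=J_ne-\widetilde\beta x$ is an element of $Y_k^n$ with $\psi_\theta(y)\leq2+C$, so that
\[
\abs{\tau(y)}\leq(2+C)\,\kappa(n^{1/2}).
\]
Next, split $x=a+b+c$ as in Lemma~\ref{res:splitting} with $s=1$. Apply part~(2) of Lemma~\ref{res:trace} to $\widetilde\beta(a+b)$, and part~(3) to $\widetilde\beta c$. This gives
\[
\abs{\tau(\widetilde\beta x)}\leq4K_1C\big((n\theta)^{-1/r'}+\theta^{1/r-1/2}\big).
\]
Since $\tau(J_ne)=1$, we conclude that
\[
1\leq(2+C)\,\kappa(n^{1/2})+4K_1C\big(n^{-1/(2r')}+n^{1/4-1/(2r)}\big).
\]
By Proposition~\ref{res:self_improvement}, for fixed $C$ this can hold for only finitely many $n$.
\end{proof}

\section{Prescribing the exponents}\label{sec:main}

\noindent We now combine the preceding results.

\begin{theorem}\label{res:main}
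Let $U$ be an open subset of $(2,\infty)$. Then:
\begin{enumerate}
\item there is a separable Banach space $F$ with $\POE(F)=\{2,\infty\}\cup U$;
\item if $U$ is bounded, then there is also a separable Banach space $F$ with $\POE(F)=[1,2]\cup U\cup\{\infty\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $G$ as in Section~\ref{sec:construction}, and then $F_0\subseteq G^*$ as in Proposition~\ref{res:duality}. If $p\in U\cup\{2\}$, then $p'\in S$, and $p\in\POE(F_0)$ by Proposition~\ref{res:positive}. If $p\in(2,\infty)\setminus U$, then $p'\in R$, and $p\notin\POE(F_0)$ by Proposition~\ref{res:negative}. In view of Proposition~\ref{res:known}, the space $F_0\oplus\ell_1$ is as required in part~(1). If $U$ is bounded, then $1\in\POE(F_0)$ by Corollary~\ref{res:cotype}. By Proposition~\ref{res:known}, $F_0$ is then as required in part~(2).
\end{proof}

For example, $U=(2,\infty)\setminus\{p\}$ gives a space for which $p$ is the only exceptional exponent in $[2,\infty]$. For $U=\emptyset$, we obtain a space with the POE-$1$ that fails the POE-$p$ for every $2<p<\infty$.

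The list of implications can now be completed.

\begin{corollary}\label{res:implications}
Let $1\leq p,q\leq\infty$. Every Banach space with the POE-$p$ has the POE-$q$ if and only if at least one of the following holds:
\begin{enumerate}
\item $q=p$ or $q=\infty$;
\item $p<\infty$ and $q=2$;
\item $p<2$ and $q<2$.
\end{enumerate}
All other implications fail already for separable spaces.
\end{corollary}

\begin{proof}
The listed implications are in Proposition~\ref{res:known}. Suppose that none of the three conditions holds. If $p=\infty$, then $\ell_2$ is a counterexample. If $q<2\leq p$, then $\ell_1$ is one. In the remaining case, $2<q<\infty$ and $p\neq q$ is finite. We then apply part~(2) of Theorem~\ref{res:main} to a bounded open set $U$ that does not contain $q$, and that contains $p$ when $p>2$.
\end{proof}

For free Banach lattices, we obtain the following.

\begin{corollary}\label{res:lattices}
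Let $U$ be an open subset of $(2,\infty)$. There is a closed subspace $F$ of $C[0,1]$ such that, for $1\leq p<\infty$, the following are equivalent:
\begin{enumerate}
\item the canonical map $\FBLp[F]\to\FBLp[C[0,1]]$ is an isomorphic embedding;
\item this map is order continuous;
\item $p\in\{2\}\cup U$.
\end{enumerate}
If $U$ is bounded, then the same is true with $[1,2]\cup U$ in part~\textup{(3)}.
\end{corollary}

\begin{proof}
Embed a space from Theorem~\ref{res:main} isometrically into $C[0,1]$. By \cite[Theorem~3.7]{OTTT} and \cite{PT}, each of the parts~(1) and~(2) is equivalent to the uniform extendability to $C[0,1]$ of the operators from $F$ into the spaces $\ell_p^n$. These extensions extend further to the bidual of $C[0,1]$, which is $1$-injective. Hence this condition is equivalent to the POE-$p$ for $F$.
\end{proof}

\begin{remark}
Corollary~\ref{res:implications} is a complete answer for pairs of exponents, but Theorem~\ref{res:main} does not describe all sets $\POE(F)$. For fixed $n$, the best extension constant for operators into $\ell_p^n$ depends continuously on $p$. Hence $\POE(F)$ is always an $F_\sigma$-set. We do not know whether its intersection with $(2,\infty)$ must be open. The boundedness of $U$ in part~(2) of Theorem~\ref{res:main} is used only in Corollary~\ref{res:cotype}, to keep the constants $C_s$ bounded.
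\end{remark}

\end{document}
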